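\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\iprod}[1]{\left\langle #1\right\rangle}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\cdc}{\mathcal{E}}
\newcommand{\RS}{R^{\mathrm{S}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
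\newtheorem{remark}{Remark}

\title[Gibbs samplers for mirror Langevin diffusions]{Gibbs samplers for mirror Langevin diffusions: Sharp rates and the stationary Sinkhorn chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Capdeville, Kim and Pal approximate the mirror Langevin diffusion (MLD) by an unbiased two-step Gibbs sampler with step size $\eps$. Under global smoothness and ellipticity conditions they show that it contracts $\chi^2$ by a factor $1-c_0\eps$, with $c_0$ unspecified. We determine the rate. If $\lambda$ is the spectral gap of the MLD and $K$ is a self-concordance constant of the mirror map, the chain has spectral gap at least $\lambda\eps/(1+(\lambda+K)\eps)$ for every $\eps>0$. No derivative of the target and no uniform bound on the metric is needed. The bound is attained by Gaussians and, for every non-explosive MLD, is exact to first order in $\eps$. For uniformly elliptic metrics we also prove contraction of relative entropy under a log-Sobolev inequality. We then treat the Gibbs sampler of the true Schr\"odinger bridge. We prove that it converges to the MLD, which is the stationary case of a conjecture of Deb, Kim, Pal and Schiebinger, and that its spectral gap is $\lambda\eps+o(\eps)$ for a class of unbounded marginals that need not be log-concave.
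\end{abstract}

\maketitle

\section{Introduction}

Let $\mu=e^{-V}$ be a probability density from which we would like to sample, and let $u$ be a convex function with Hessian $g=\nabla^2u\succ0$. Write $\nu=e^{-F}$ for the image of $\mu$ under $\nabla u$. The Langevin diffusion for $\mu$ in the Riemannian metric $g$ is known as the mirror Langevin diffusion (MLD) \cite{ZPFP,CLLMRS}:
\begin{equation}\label{eq:mld}
dX_t=-\nabla F(\nabla u(X_t))\,dt+\sqrt{2g^{-1}(X_t)}\,dB_t .
\end{equation}
Its $\chi^2$ divergence from $\mu$ decays like $e^{-2\lambda t}$, where $\lambda$ is the spectral gap of its generator. One chooses $u$ in order to make $\lambda$ large. This is only useful if the gain survives discretization.

Capdeville, Kim and Pal \cite{CKP} proposed a discretization that preserves $\mu$ exactly. From the state $x$, draw
\begin{equation}\label{eq:channel}
Y\sim N\big(\nabla u(x),\ \eps\,g(x)\big),
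\end{equation}
and then draw the new state from the posterior given $Y$, with prior $\mu$. We call this the \emph{Gaussian chain}, and write $p_k^\eps$ for its law after $k$ steps. The main convergence theorem of \cite{CKP}, Theorem 5 there, is the bound
\begin{equation}\label{eq:old}
\chi^2(p^\eps_k\mid\mu)\le(1-c_0\eps)^k\,\chi^2(p^\eps_0\mid\mu),\qquad \eps\in(0,1),
\end{equation}
for some $c_0>0$. It assumes that $g$ is bounded above and below, that $u$ and its conjugate have bounded derivatives of orders two to six, that $\nabla F$ is Lipschitz, and that $\nu$ satisfies a Euclidean Poincar\'e inequality. The proof compares the chain with a Euclidean one. The resulting $c_0$ carries a factor that is exponentially small in the dimension, and it does not involve $\lambda$.

Our main result, Theorem \ref{thm:chi}, is that the chain inherits the rate of the diffusion:
\begin{equation}\label{eq:new}
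\chi^2(p^\eps_k\mid\mu)\le\Big(1+\frac{\lambda\eps}{1+K\eps}\Big)^{-2k}\chi^2(p^\eps_0\mid\mu),\qquad \eps>0 .
\end{equation}
Here $K$ is an affine invariant bound on the third derivative of $u$. It is finite under the hypotheses of \cite{CKP}, and one can take $K=2$ for the logarithmic barrier of any polytope. The potential $V$ need only be continuous, and $g$ may degenerate or blow up. With $k=t/\eps$, the factor in \eqref{eq:new} tends to $e^{-2\lambda t}$. We also prove a converse: if the MLD does not explode, the gap of the chain is $\lambda\eps+o(\eps)$. Thus the Poincar\'e inequality for the MLD is necessary and sufficient for \eqref{eq:old}. Example \ref{ex:lognormal} shows that the dependence of the gap on $K$ is optimal up to a universal constant.

The initial $\chi^2$ divergence is often exponentially large in the dimension, so it is desirable to contract the Kullback--Leibler (KL) divergence itself. Theorem \ref{thm:kl} does so, with an explicit rate linear in $\eps$, under a log-Sobolev inequality and two-sided bounds on $g$. Example \ref{ex:nokl} shows that, without such bounds, a log-Sobolev inequality for the MLD does not suffice.

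For $u=\frac12\abs{x}^2$ the Gaussian chain is the proximal sampler \cite{LST}, and \eqref{eq:new} is a theorem of Chen, Chewi, Salim and Wibisono \cite{CCSW}, who also prove KL contraction; see also \cite{KO}. The closest non-Euclidean result is due to Gu, Shi and Tian \cite[Theorem 1]{GST}, and is applied to polytopes in \cite{GSTY}. It gives the factor $(1+\lambda\eps)^{-2k}$ for a different sampler, originating in \cite{GLLST}, whose forward step is an exponential family with natural parameter $x$. There $u$ must be the log-Laplace transform of a log-concave function, and $1/\eps$ must be an integer. The kernel \eqref{eq:channel} is not of this form. We use the Cram\'er--Rao inequality to dominate any sufficiently regular two-step Gibbs sampler by the resolvent of the diffusion in its Fisher metric (Proposition \ref{prop:cr}), which covers both samplers. For entropy we prove a general strong data processing inequality (Proposition \ref{prop:sdpi}) from the hypercontractivity theorem of Bobkov, Gentil and Ledoux \cite{BGL}.

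\subsection{The Sinkhorn chain and its diffusion limit}

The kernel \eqref{eq:channel} was introduced in \cite{CKP} as an explicit substitute for the Schr\"odinger bridge between $\mu$ and $\nu$ at temperature $\eps$. The Gibbs sampler of the bridge itself is the stationary version of the Sinkhorn Markov chain of Deb, Kim, Pal and Schiebinger \cite[Section 4]{DKPS}. We call it simply the \emph{Sinkhorn chain}. Those authors conjecture a diffusion limit, which in the stationary case is the MLD. The difficulty is that the bridge is not explicit and its potentials are not known to be smooth uniformly in $\eps$.

Proposition \ref{prop:cr} gets around this, because it lets us work with weak convergence of the Hessians of the potentials, which follows from convexity. Theorem \ref{thm:limit} proves the stationary case of the conjecture, for absolutely continuous initial laws, assuming only $u\in C^2$, $V$ continuous, finite second moments and non-explosion. Theorem \ref{thm:sinkhorn} proves \eqref{eq:old} for the Sinkhorn chain when $\mu$ satisfies a Poincar\'e inequality, $\nabla^2V$ is bounded and $F$ is convex at large scales. Under a log-Sobolev inequality it identifies the gap as $\lambda\eps+o(\eps)$.

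For $\mu=\nu$, the Langevin generator was obtained from the conditional expectation operators of the bridge in \cite{AHMP}. For distinct, smooth and strongly log-concave marginals, Mulcahy and Pal \cite{MP} recently found the first-order expansion of the entropic Brenier map. Contraction rates of order $\eps$ for the Sinkhorn algorithm appear in \cite{CDV,CCGT}; see also \cite{Del}. As far as we know, the existing bounds of that order rely on bounded supports, log-concavity or an a priori Hessian bound on the potentials, and they do not identify the constant for general marginals.

We do not treat the time-inhomogeneous part of the conjecture in \cite{DKPS}. As in \cite{CKP}, we count iterations and do not address the cost of the posterior draw.

\section{Preliminaries}

\subsection{Dual coordinates and the energy of the MLD}\label{sec:setting}

The following setting is in force throughout. The set $\Omega\subseteq\rr^d$ is open and convex, $u\in C^2(\Omega)$, $g=\nabla^2u\succ0$, and $\Omega^*=\nabla u(\Omega)$ is convex. The potential $V:\Omega\to\rr$ is continuous and $\mu=e^{-V}$ is a probability density. In the notation of \cite{CKP}, $x^*=\nabla u(x)$ and $y_*=\nabla u^*(y)$ are mutually inverse $C^1$ maps, and $\nabla^2u^*(y)=g^{-1}(y_*)$. The density $\nu=e^{-F}$ is positive and continuous on $\Omega^*$. We write $\abs{\cdot}$ for the Euclidean norm, and $\norm{\cdot}$, $\iprod{\cdot,\cdot}$ for the norm and inner product of $L^2(\mu)$.

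For a continuous field $G$ of positive definite matrices on $\Omega$, let
\[
\cdc_G(f)=\int\nabla f^TG^{-1}\nabla f\,d\mu,\qquad f\in L^2(\mu)\cap W^{1,2}_{\mathrm{loc}}(\Omega),
\]
and let $\cdc_G=\infty$ on the rest of $L^2(\mu)$. This is a closed, densely defined form. Let $A_G\ge0$ be its self-adjoint operator. The energy of the MLD is $\cdc:=\cdc_g$, its generator is $-A:=-A_g$, and its spectral gap is
\[
\lambda:=\inf\{\cdc(f):\ \Var_\mu(f)=1\}\in[0,\infty).
\]
If $f(x)=h(x^*)$, then $\cdc(f)=\int\nabla h(y)^Tg(y_*)\nabla h(y)\,d\nu(y)$.

\begin{definition}
The MLD is \emph{non-explosive} if there are compactly supported Lipschitz functions $\chi_n:\Omega\to[0,1]$ with $\chi_n\to1$ pointwise and $\cdc(\chi_n)\to0$.
\end{definition}

In this case truncation, multiplication by $\chi_n$ and mollification show that $C_c^\infty(\Omega)$ is a core for $\cdc$. So $\cdc$ is a regular, strongly local Dirichlet form with $\cdc(1)=0$. It defines a diffusion in $\Omega$ with infinite lifetime \cite[Chapter 7]{FOT}, and this is what we mean by the MLD. For smooth $u$ and $V$ its generator is that of \eqref{eq:mld}.

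Non-explosion holds when $(\Omega,g)$ is complete, by cutting off the distance function. It also holds when
\begin{equation}\label{eq:nonexp}
\Omega=\Omega^*=\rr^d,\qquad V\in C^1,\qquad \abs{\nabla V},\abs{\nabla u}\in L^2(\mu).
\end{equation}
Indeed, integration by parts against cutoffs then gives $\int\Tr(g)\,d\mu=\int\nabla u\cdot\nabla V\,d\mu<\infty$. For a fixed bump function $\chi$, the functions $\chi_n(x)=\chi(x^*/n)$ have $\cdc(\chi_n)\le Cn^{-2}\int\Tr(g)\,d\mu$.

We say that a density $m$ on $\rr^d$ satisfies $\mathrm{LSI}(\rho)$, for $\rho>0$, if $\Ent_m(f^2)\le\frac2\rho\int\abs{\nabla f}^2dm$ for all $f$.

\subsection{Two-step Gibbs samplers as operators}

Let $Q=(Q_x)_{x\in\Omega}$ be a Markov kernel into $\rr^d$. Let $X\sim\mu$ and, given $X$, let $Y\sim Q_X$. The contraction $Qh=\E[h(Y)\mid X]$ from $L^2(\mu Q)$ to $L^2(\mu)$ has adjoint $Q^*f=\E[f(X)\mid Y]$. The Gibbs sampler has transition operator $R=QQ^*$. Thus $0\le R\le I$, and
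\begin{equation}\label{eq:var}
\iprod{f,(I-R)f}=\E\,\Var(f(X)\mid Y)=\min_h\E\,(f(X)-h(Y))^2 .
\end{equation}
Let $\gap(R)$ be the infimum of \eqref{eq:var} over all $f$ with $\Var_\mu(f)=1$. By reversibility, the law $p_k$ after $k$ steps satisfies $p_k/\mu=R^k(p_0/\mu)$. Hence
\begin{equation}\label{eq:gapchi}
\chi^2(p_k\mid\mu)\le(1-\gap(R))^{2k}\,\chi^2(p_0\mid\mu).
\end{equation}
Small bounded perturbations of $\mu$ show that this factor is the best possible.

Call $Q$ \emph{regular} if it has positive densities $q(y\mid x)$ with respect to a fixed measure, which are $C^1$ in $x$, and if $\sup_{x\in S}\abs{\nabla_xq(\cdot\mid x)}$ is integrable for every compact $S\subset\Omega$. Its Fisher information $J(x)$ is the covariance matrix under $Q_x$ of the score $\nabla_x\log q(\cdot\mid x)$.

We write $R_\eps$ for the operator of the Gaussian chain and $\RS_\eps$ for that of the Sinkhorn chain. For the chain under discussion, $\cdc^\eps(f)$ denotes $\eps^{-1}$ times the quantity \eqref{eq:var}. Since $(I-R)^2\le I-R$, for either chain
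\begin{equation}\label{eq:close}
\norm{f-Rf}^2\le\eps\,\cdc^\eps(f).
\end{equation}

\subsection{The Schr\"odinger bridge}\label{sec:bridge}

Whenever the Sinkhorn chain is discussed, $\mu$ and $\nu$ are assumed to have finite second moments. The bridge $\pi_\eps$ minimizes $\frac12\int\abs{x-y}^2d\pi+\eps\KL(\pi\mid\mu\otimes\nu)$ over couplings $\pi$ of $\mu$ and $\nu$. We use two standard facts \cite{Nutz,BGN}. First, $\pi_\eps$ converges weakly, as $\eps\downarrow0$, to the unique optimal coupling, which is the law of $(X,X^*)$. Second,
\[
\pi_\eps(dx,dy)=e^{(x\cdot y-u_\eps(x)-v_\eps(y))/\eps}\mu(dx)\nu(dy),
\]
where
\begin{equation}\label{eq:system}
\begin{split}
u_\eps(x)&=\eps\log\int e^{(x\cdot y-v_\eps(y))/\eps}\,\nu(dy),\\
v_\eps(y)&=\eps\log\int e^{(x\cdot y-u_\eps(x))/\eps}\,\mu(dx).
\end{split}
\end{equation}
These functions are convex and finite almost everywhere on $\Omega$ and $\Omega^*$ respectively, hence finite there. Being log-Laplace transforms, they are smooth, with
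\[
\nabla u_\eps(x)=\E[Y\mid X=x],\qquad \eps\nabla^2u_\eps(x)=\Cov(Y\mid X=x)\succ0,
\]
and symmetrically for $v_\eps$. The conditional law of $Y$ given $X$ is an exponential family. It is a regular kernel with $J=\eps^{-1}\nabla^2u_\eps$.

\section{The rate of convergence of the Gaussian chain}

Let $D_v$ denote the derivative in the direction $v$.

\begin{assumption}\label{asmp:K}
$u\in C^3(\Omega)$, and there is $K\ge0$ such that
\[
\norm{g^{-1/2}(D_vg)\,g^{-1/2}}_{\HS}^2\le2K\,v^Tg\,v\qquad\text{on $\Omega$, for all }v\in\rr^d .
\]
\end{assumption}

For $K=2$ this is the strong self-concordance of Laddha, Lee and Vempala \cite{LLV}.

\begin{theorem}\label{thm:chi}
Let Assumption \ref{asmp:K} hold, let $\eps>0$, and put $\tau=\eps/(1+K\eps)$. Then
\begin{equation}\label{eq:resolvent}
R_\eps\le(I+\tau A)^{-1}
\end{equation}
as quadratic forms on $L^2(\mu)$. Consequently, for all $k\in\mathbb N$,
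\[
\gap(R_\eps)\ge\frac{\lambda\tau}{1+\lambda\tau},\qquad
\chi^2(p_k^\eps\mid\mu)\le(1+\lambda\tau)^{-2k}\chi^2(p_0^\eps\mid\mu).
\]
If the MLD is non-explosive, then $\lim_{\eps\downarrow0}\eps^{-1}\gap(R_\eps)=\lambda$.
\end{theorem}

\begin{theorem}\label{thm:kl}
Let Assumption \ref{asmp:K} hold with $\Omega=\rr^d$, and suppose that $\sigma^2I\preccurlyeq g\preccurlyeq\kappa\sigma^2I$ for some $\sigma>0$ and $\kappa\ge1$. If $\nu$ satisfies $\mathrm{LSI}(\rho)$, then for all $\eps>0$ and $k\in\mathbb N$,
\[
\KL(p_k^\eps\mid\mu)\le\Big(1+\frac{\rho\sigma^2\eps}{1+\kappa K\eps}\Big)^{-k}\KL(p_0^\eps\mid\mu).
\]
\end{theorem}

\begin{remark}
Under the hypotheses of \cite[Theorem 5]{CKP}, we have $g\succcurlyeq\sigma^2I$ and $\norm{D_vg}_\HS\le B\abs v$ for some $\sigma,B>0$, and $\nu$ has a Euclidean Poincar\'e constant $c_F$. So one may take $K=B^2/(2\sigma^6)$, and $\lambda\ge\sigma^2/c_F$. Theorem \ref{thm:chi} therefore contains \eqref{eq:old}, with $c_0=\lambda/(1+\lambda+K)$. The dimension enters only through $\lambda$ and $K$. Neither deteriorates when one takes products of targets and direct sums of mirror maps.
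\end{remark}

\begin{remark}\label{rmk:lsi}
If the MLD satisfies the log-Sobolev inequality $\Ent_\mu(f^2)\le\frac{2}{\rho_g}\cdc(f)$, then Theorem \ref{thm:kl} applies with $\rho\sigma^2=\rho_g/\kappa$. Thus the Lyapunov criteria of \cite[Theorems 1 and 2]{CKP} for the diffusion can be fed into Theorems \ref{thm:chi} and \ref{thm:kl}. We do not claim that the constant in Theorem \ref{thm:kl} is sharp. Its proof uses only the forward half of a step, and in the Euclidean case \cite{CCSW} has $2k$ in place of $k$.
\end{remark}

\begin{example}
Let $\Omega=\{x:\ a_i\cdot x<b_i,\ i\le n\}$ be a bounded polytope and $u(x)=-\sum_i\log(b_i-a_i\cdot x)$. Let $M$ be the matrix with rows $a_i/(b_i-a_i\cdot x)$. Then $g=M^TM$ and $D_vg=2M^T\mathrm{diag}(Mv)M$. As $Mg^{-1/2}$ has orthonormal columns, Assumption \ref{asmp:K} holds with $K=2$, as observed in \cite{LLV}. If $V\in C^2$ and $\nabla^2V\succcurlyeq\alpha g$, the Brascamp--Lieb inequality \cite{BL} gives $\lambda\ge\alpha$. With $\eps=1$, each step then divides $\chi^2$ by at least $(1+\alpha/3)^2$, whatever $d$ and $n$ are.
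\end{example}

\begin{example}\label{ex:lognormal}
If $u=\frac12\abs x^2$ and $\mu=N(0,\lambda^{-1}I)$, then $K=0$ and $R_\eps$ multiplies linear functions by $(1+\lambda\eps)^{-1}$. So the gap bound is attained.

Now fix any $K,\lambda>0$, put $c=2/K$, and take $u(x)=-c\log x$ on $(0,\infty)$. Assumption \ref{asmp:K} holds with equality. Choose $\mu$ so that the arclength coordinate $s=-\sqrt c\log x$ has law $N(0,1/\lambda)$. In this coordinate the MLD is an Ornstein--Uhlenbeck process with gap $\lambda$. With $\omega=\sqrt{\eps/c}$ and $Z$ standard normal, \eqref{eq:channel} reads $Y=-(c/x)(1-\omega Z)$. Hence
\[
W:=\sqrt c\,\log(\abs Y/c)=s+\sqrt c\,\log\abs{1-\omega Z}.
\]
By \eqref{eq:var} with $f=s$, we get $\gap(R_\eps)\le\lambda c\,\Var(\log\abs{1-\omega Z})$. For $\omega\ge1$ this variance is at most $\sup_{\abs a\le1}\E\log^2\abs{a-Z}<\infty$. For every $\omega$ it is at most
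\[
4\omega^2+C\omega^2\int_{\abs w>1/2}\abs w^{-3}\log^2\abs{1-w}\,dw,
\]
as one sees by splitting at $\abs{\omega Z}=1/2$ and bounding the normal density by $C\abs z^{-3}$. Thus $\gap(R_\eps)\le C\min\{1,\lambda\eps,\lambda/K\}$ for a universal $C$. This matches Theorem \ref{thm:chi} up to a universal factor, for all $\lambda$, $K$ and $\eps$.
\end{example}

\begin{example}\label{ex:nokl}
Take $c=\lambda=1$ in the last example, so that $\rho_g=1$, and fix $\eps$. Start from $s_0\sim N(m,1)$. Then $\KL(p_0\mid\mu)=m^2/2$ and $\norm{p_0/\mu}^2=e^{m^2}$. In stationarity $(s_1,W)$ has the law of $(s_0,W)$, so the event $\{W-s_1>\sqrt m\}$ has probability $P(\abs{1-\omega Z}>e^{\sqrt m})=o(e^{-m^2})$ as $m\to\infty$. By Cauchy--Schwarz, its probability tends to zero when the chain starts from $p_0$ as well. Under $p_0$ we also have $P(W\ge m-\sqrt m)\to1$. So the set $B=\{s\ge m-2\sqrt m\}$ has $p_1(B)\to1$, and
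\[
\KL(p_1\mid\mu)\ge p_1(B)\log\frac1{\mu(B)}-\log2\ge(1-o(1))\,\frac{m^2}2 .
\]
Hence no one-step KL contraction holds, although the MLD satisfies a log-Sobolev inequality and $K=2$. The condition $\kappa<\infty$ in Remark \ref{rmk:lsi} cannot simply be dropped.
\end{example}

We turn to the proofs. The first tool applies to any two-step Gibbs sampler with a regular kernel.

\begin{proposition}\label{prop:cr}
Let $Q$ be regular, with $J\preccurlyeq G/t$ for some $t>0$ and some continuous positive definite $G$. Then $R=QQ^*$ satisfies $R\le(I+tA_G)^{-1}$, and
\begin{equation}\label{eq:smoothing}
t\,\cdc_G(Rf)\le\iprod{f,(I-R)f},\qquad f\in L^2(\mu).
\end{equation}
\end{proposition}

\begin{proof}
Let $h$ be bounded and measurable. By regularity, $Qh$ is $C^1$, the score has mean zero, and
\[
v\cdot\nabla Qh(x)=\Cov_{Q_x}\big(h,\ v\cdot\nabla_x\log q(\cdot\mid x)\big).
\]
Cauchy--Schwarz gives the Cram\'er--Rao bound $(v\cdot\nabla Qh)^2\le t^{-1}\Var_{Q_x}(h)\,v^TGv$. Choose $v=G^{-1}\nabla Qh$ to get $t\,(\nabla Qh)^TG^{-1}\nabla Qh\le Q(h^2)-(Qh)^2$. Integrating,
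\begin{equation}\label{eq:key}
\norm{Qh}^2+t\,\cdc_G(Qh)\le\norm h^2_{L^2(\mu Q)} .
\end{equation}
Since $\cdc_G$ is closed, \eqref{eq:key} extends to all $h\in L^2(\mu Q)$. The choice $h=Q^*f$ gives $t\,\cdc_G(Rf)\le\iprod{f,(R-R^2)f}$, which implies \eqref{eq:smoothing}.

Next let $\varphi=(I+tA_G)^{-1}f$. By Cauchy--Schwarz for the inner product $\iprod{\cdot,\cdot}+t\,\cdc_G(\cdot,\cdot)$, and by \eqref{eq:key},
\[
\iprod{f,Qh}=\iprod{\varphi,Qh}+t\,\cdc_G(\varphi,Qh)\le\iprod{f,\varphi}^{1/2}\norm h_{L^2(\mu Q)} .
\]
Taking the supremum over $h$ gives $\iprod{f,Rf}=\norm{Q^*f}_{L^2(\mu Q)}^2\le\iprod{f,\varphi}$.
\end{proof}

\begin{lemma}\label{lem:upperG}
Under Assumption \ref{asmp:K}, the Gaussian chain satisfies
\[
\limsup_{\eps\downarrow0}\cdc^\eps(f)\le\cdc(f),\qquad f\in C_c^\infty(\Omega).
\]
\end{lemma}

\begin{proof}
Let $h(y)=f(y_*)$, extended by zero to a $C^1$ function on $\rr^d$ with compact support $S\subset\Omega^*$. For $a\in\Omega^*$ put $\abs w_a^2=w^Tg^{-1}(a_*)w$. We claim that
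\begin{equation}\label{eq:dom}
\abs{h(b)-h(a)}\le C\abs{b-a}_a,\qquad a\in\Omega^*,\ b\in\rr^d .
\end{equation}
This is clear if $a\in S$, because the norms $\abs\cdot_a$, $a\in S$, are uniformly equivalent to $\abs\cdot$. It is trivial if neither point is in $S$.

Suppose $b\in S$ and $a\notin S$. Let $x(s)=(a+s(b-a))_*$ and $n(s)=\abs{b-a}_{a+s(b-a)}$. Then $\dot x=g^{-1}(b-a)$, $n^2=\dot x^Tg\dot x$ and $(n^2)'=-\dot x^T(D_{\dot x}g)\dot x$. By Assumption \ref{asmp:K}, $\abs{(n^2)'}\le\sqrt{2K}\,n^3$. Hence $1/n(0)\le1/n(1)+\sqrt{K/2}$. Since $b\in S$, we have $\abs{h(b)-h(a)}\le C\min\{1,n(1)\}$. Multiplying the last two bounds proves \eqref{eq:dom}.

By \eqref{eq:var}, with $Z\sim N(0,I)$ independent of $X\sim\mu$,
\[
\cdc^\eps(f)\le\E\Big[\eps^{-1}\big(h(X^*+\sqrt\eps\,g^{1/2}(X)Z)-h(X^*)\big)^2\Big].
\]
By \eqref{eq:dom} the integrand is at most $C^2\abs Z^2$. It converges to $(\nabla h(X^*)^Tg^{1/2}(X)Z)^2$, whose mean is $\cdc(f)$. Dominated convergence completes the proof.
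\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chi}]
The kernel \eqref{eq:channel} is regular since $u\in C^3$. Write $y=x^*+\sqrt\eps\,g^{1/2}z$ and $B_v=g^{-1/2}(D_vg)g^{-1/2}$. Differentiating the Gaussian density in $x$, with $y$ fixed, gives
\[
v\cdot\nabla_x\log q(y\mid x)=\eps^{-1/2}\,v^Tg^{1/2}z+\tfrac12\big(z^TB_vz-\Tr B_v\big).
\]
Under $Q_x$ the vector $z$ is standard normal, so the two terms are uncorrelated. Therefore
\[
v^TJv=\eps^{-1}v^Tgv+\tfrac12\norm{B_v}_\HS^2\le(\eps^{-1}+K)\,v^Tgv=\tau^{-1}v^Tgv .
\]
Proposition \ref{prop:cr} with $G=g$ and $t=\tau$ proves \eqref{eq:resolvent}. On functions of mean zero $A\ge\lambda$, so $R_\eps\le(1+\lambda\tau)^{-1}$ there. This is the gap bound, and \eqref{eq:gapchi} gives the $\chi^2$ bound.

In particular $\liminf\eps^{-1}\gap(R_\eps)\ge\lambda$. By Lemma \ref{lem:upperG}, $\limsup\eps^{-1}\gap(R_\eps)\le\cdc(f)/\Var_\mu(f)$ for every nonzero $f\in C_c^\infty(\Omega)$. Under non-explosion these functions form a core, so the infimum of the right side is $\lambda$.
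\end{proof}

The next proposition is the entropic counterpart of Proposition \ref{prop:cr}. Its hypothesis is equivalent to a log-Harnack inequality in the sense of Wang \cite{Wang}. The idea of deducing entropy contraction from hypercontractivity goes back to Ahlswede and G\'acs \cite{AG}.

\begin{proposition}\label{prop:sdpi}
Let the density $m$ on $\rr^d$ satisfy $\mathrm{LSI}(\rho)$. Let $Q$ be a Markov kernel with $\KL(Q_a\mid Q_b)\le\abs{a-b}^2/(2t)$ for all $a,b\in\rr^d$. Then, for every probability measure $p$,
\[
\KL(pQ\mid mQ)\le(1+\rho t)^{-1}\KL(p\mid m).
\]
\end{proposition}

\begin{proof}
Let $H_t\varphi(a)=\inf_b\{\varphi(b)+\abs{a-b}^2/(2t)\}$. By \cite[Theorem 2.1]{BGL}, $\mathrm{LSI}(\rho)$ implies that, for bounded measurable $\varphi$,
\begin{equation}\label{eq:bgl}
\int e^{(1+\rho t)H_t\varphi}\,dm\le\Big(\int e^\varphi\,dm\Big)^{1+\rho t}.
\end{equation}
Recall the variational formula $\KL(p\mid m)=\sup_\psi\{\int\psi\,dp-\log\int e^\psi dm\}$, over bounded measurable $\psi$.

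Take a bounded $\psi$ with $\int e^\psi\,d(mQ)=1$, and put $\varphi=\log Q(e^\psi)$. Then $\varphi$ is bounded and $\int e^\varphi dm=1$. The variational formula gives $Q\psi(a)\le\varphi(b)+\KL(Q_a\mid Q_b)$ for all $a,b$. So $Q\psi\le H_t\varphi$. Using the formula again, and then \eqref{eq:bgl},
\[
(1+\rho t)\int\psi\,d(pQ)\le\KL(p\mid m)+\log\int e^{(1+\rho t)H_t\varphi}dm\le\KL(p\mid m).
\]
Take the supremum over $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kl}]
Here $\Omega^*=\rr^d$. In dual coordinates the target is $\nu$ and the forward kernel is $Q_a=N(a,\eps\Sigma_a)$, where $\Sigma_a=g(a_*)$. Let $m_1,\dots,m_d\in(0,\kappa]$ be the eigenvalues of $\Sigma_b^{-1}\Sigma_a$. Since $e^s-1-s\le\frac12s^2\max\{1,e^s\}$,
\[
\begin{split}
\KL(Q_a\mid Q_b)&=\frac{(a-b)^T\Sigma_b^{-1}(a-b)}{2\eps}+\frac12\sum_i(m_i-1-\log m_i)\\
&\le\frac{\abs{a-b}^2}{2\eps\sigma^2}+\frac\kappa4\sum_i\log^2m_i .
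\end{split}
\]
The number $(\sum_i\log^2m_i)^{1/2}$ is the least length $\int\Vert\Sigma^{-1/2}\dot\Sigma\,\Sigma^{-1/2}\Vert_\HS\,ds$ of a path of positive definite matrices from $\Sigma_a$ to $\Sigma_b$ \cite[Theorem 6.1.6]{Bhatia}. Use the path $g(x(s))$ with $x(s)=(a+s(b-a))_*$. Since $\dot x^Tg\dot x\le\abs{a-b}^2/\sigma^2$, Assumption \ref{asmp:K} gives $\sum_i\log^2m_i\le2K\abs{a-b}^2/\sigma^2$.

So Proposition \ref{prop:sdpi} applies to the forward half-step, with $m=\nu$ and $t=\sigma^2\eps/(1+\kappa K\eps)$. The backward half-step maps $\nu Q$ to $\nu$, and by data processing it does not increase KL. Finally, KL is unchanged by the bijection $x\mapsto x^*$. Iterating proves the theorem.
\end{proof}

\section{Diffusion limits and the rate of the Sinkhorn chain}

\begin{theorem}\label{thm:limit}
Suppose that the MLD is non-explosive. Let $(X^\eps_k)$ be either the Sinkhorn chain, or the Gaussian chain under Assumption \ref{asmp:K}, started from a fixed law $p_0\ll\mu$. As $\eps\downarrow0$, the process $(X^\eps_{\lfloor t/\eps\rfloor},\,t\ge0)$ converges in law, in the Skorokhod space $D([0,\infty),\Omega)$, to the MLD started from $p_0$.
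\end{theorem}

For the Gaussian chain this complements \cite[Theorem 4]{CKP}, which needs much more regularity but allows a deterministic starting point.

For the next result write $\delta_h\varphi(x)=\varphi(x+h)+\varphi(x-h)-2\varphi(x)$.

\begin{assumption}\label{asmp:S}
$\Omega=\Omega^*=\rr^d$, and there are constants $L,M\ge0$ and $\alpha>0$ such that
\begin{enumerate}[(i)]
\item $V\in C^2$ and $-LI\preccurlyeq\nabla^2V\preccurlyeq LI$;
\item $\delta_kF(y)\ge\alpha\abs k^2-M$ for all $y,k\in\rr^d$.
\end{enumerate}
\end{assumption}

Condition (ii) holds if $F$ is the sum of a strongly convex function, a Lipschitz function and a bounded function. No quantitative condition is placed on $u$. Non-explosion follows from \eqref{eq:nonexp} and the finiteness of second moments.

\begin{theorem}\label{thm:sinkhorn}
Let Assumption \ref{asmp:S} hold.
\begin{enumerate}[(a)]
\item Suppose that $\mu$ satisfies a Euclidean Poincar\'e inequality with constant $c_P$. Then there is $c=c(d,L,M,\alpha,c_P)>0$ such that $\gap(\RS_\eps)\ge c\eps$ for all $\eps\in(0,1]$. In particular, $k$ steps of the Sinkhorn chain contract $\chi^2$ by the factor $(1-c\eps)^{2k}$.
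\item If $\mu$ satisfies $\mathrm{LSI}(\rho)$ for some $\rho>0$, then $\lim_{\eps\downarrow0}\eps^{-1}\gap(\RS_\eps)=\lambda$.
\end{enumerate}
\end{theorem}

\begin{remark}
One iteration of the Sinkhorn algorithm composes the two maps in \eqref{eq:system}. At the fixed point their derivatives along bounded perturbations are $-Q^*$ and $-Q$, so the linearized iteration is $\RS_\eps$. Part (b) says that its norm on $L^2(\mu)$, modulo constants, is $1-\lambda\eps+o(\eps)$.
\end{remark}

We first prove two lemmas, which together give convergence of the energies $\cdc^\eps$.

\begin{lemma}\label{lem:upperS}
As $\eps\downarrow0$, $\nabla^2u_\eps\to\nabla^2u$ and $\nabla^2v_\eps\to\nabla^2u^*$ vaguely, that is, against test functions in $C_c(\Omega)$ and $C_c(\Omega^*)$. Moreover, the Sinkhorn chain satisfies $\limsup_{\eps\downarrow0}\cdc^\eps(f)\le\cdc(f)$ for all $f\in C_c^\infty(\Omega)$.
\end{lemma}

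\begin{proof}
\noindent\textbf{Step 1.} (Potentials.) Let $(X,Y)\sim\pi_\eps$. By weak convergence and the continuity of $\nabla u$, $Y-X^*\to0$ in probability. Both $Y$ and $X^*$ have law $\nu$, so uniform integrability gives $\E\abs{Y-X^*}^2\to0$. By Jensen's inequality, $\nabla u_\eps\to\nabla u$ in $L^2(\mu)$. The Poincar\'e inequality on relatively compact convex subsets of $\Omega$ then yields constants $c_\eps$ with $u_\eps-c_\eps\to u$ in $L^2_{\mathrm{loc}}(\Omega)$. By convexity this convergence is locally uniform. The Hessians converge as distributions and are positive semidefinite, so they converge vaguely. The same argument applies to $v_\eps$.

\medskip\noindent\textbf{Step 2.} (Long jumps.) Fix a compact $S\subset\Omega$ and $\delta>0$. Choose $r>0$ so small that, for all $x\in S$ and unit vectors $e$, we have $x+re\in\Omega$ and $u(x+re)-u(x)-re\cdot x^*\le r\delta/4$. By Step 1, for all small $\eps$ and all such $x$ and $e$,
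\[
\E\big[e^{re\cdot(Y-x^*)/\eps}\mid X=x\big]=e^{(u_\eps(x+re)-u_\eps(x)-re\cdot x^*)/\eps}\le e^{r\delta/(2\eps)} .
\]
Hence $P(e\cdot(Y-x^*)>t\mid X=x)\le e^{-rt/(2\eps)}$ for $t\ge\delta$. Let $e$ run over the signed coordinate vectors. Since $\delta$ was arbitrary, we obtain, for every $\delta>0$,
\begin{equation}\label{eq:jumps}
\sup_{x\in S}\E\Big[\big(1+\abs{Y-x^*}^2\big)1\{\abs{Y-x^*}>\delta\}\ \Big|\ X=x\Big]=o(\eps).
\end{equation}
By symmetry the same holds for $X-y_*$ given $Y=y$, uniformly for $y$ in compact subsets of $\Omega^*$.

\medskip\noindent\textbf{Step 3.} (Energy.) Let $\zeta\in C_c(\Omega^*)$ take values in $[0,1]$ and equal one near $\nabla u(\supp f)$. By \eqref{eq:jumps}, $\E[(1-\zeta(Y))f(X)^2]=o(\eps)$. Therefore
\[
\cdc^\eps(f)\le\eps^{-1}\int\zeta(y)\,\Var(f(X)\mid Y=y)\,d\nu(y)+o(1).
\]
For $y\in\supp\zeta$, write $f(x)=\nabla f(y_*)\cdot x+\omega_y(x)$. The conditional variance of the linear term is exactly $\eps\,\nabla f(y_*)^T\nabla^2v_\eps(y)\nabla f(y_*)$. The function $\omega_y$ is $C$-Lipschitz, and $C\delta$-Lipschitz on the ball $B(y_*,\delta)$, where $C$ depends only on $f$. Write its variance as half the mean squared difference of two independent copies, and split according to whether both lie in that ball. Step 2 gives, uniformly in $y\in\supp\zeta$,
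\[
\Var(\omega_y(X)\mid Y=y)\le C^2\delta^2\eps\,\Delta v_\eps(y)+o(\eps).
\]
By Minkowski's inequality and Step 1,
\[
\begin{split}
\limsup_{\eps\downarrow0}\cdc^\eps(f)^{1/2}\le{}&\Big(\int\zeta(y)\,\nabla f(y_*)^T\nabla^2u^*(y)\nabla f(y_*)\,d\nu(y)\Big)^{1/2}\\
&+C\delta\Big(\int\zeta\,\Delta u^*\,d\nu\Big)^{1/2}.
\end{split}
\]
The first integral equals $\cdc(f)$. Let $\delta\downarrow0$.
\end{proof}

\begin{lemma}\label{lem:lower}
Consider either chain in Theorem \ref{thm:limit}. If $f_\eps\to f$ weakly in $L^2(\mu)$ along a sequence $\eps\downarrow0$, then $\cdc(f)\le\liminf\cdc^\eps(f_\eps)$.
\end{lemma}

\begin{proof}
Let $G_\eps=\nabla^2u_\eps$ for the Sinkhorn chain and $G_\eps=(1+K\eps)g$ for the Gaussian chain. In both cases $J\preccurlyeq G_\eps/\eps$, and $G_\eps\to g$ vaguely. We may assume that $\cdc^\eps(f_\eps)\to\ell<\infty$. Let $\varphi_\eps$ be the image of $f_\eps$ under the transition operator. Then $\varphi_\eps\to f$ weakly by \eqref{eq:close}, and $\cdc_{G_\eps}(\varphi_\eps)\le\cdc^\eps(f_\eps)$ by \eqref{eq:smoothing}.

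Let $\xi\in C_c^\infty(\Omega;\rr^d)$. Apply the inequality $p^TG_\eps^{-1}p\ge2p\cdot w-w^TG_\eps w$ with $p=\nabla\varphi_\eps$ and $w=e^V\xi$, and integrate by parts:
\[
\cdc_{G_\eps}(\varphi_\eps)\ge-2\int\varphi_\eps\dv\xi\,dx-\int\xi^TG_\eps\xi\,e^Vdx .
\]
The right side is linear in $(\varphi_\eps,G_\eps)$, so we can pass to the limit. Optimizing over multiples of $\xi$ then gives
\[
\Big(\int f\dv\xi\,dx\Big)^2\le\ell\int\xi^Tg\,\xi\,e^Vdx .
\]
By the Riesz representation theorem, $f\in W^{1,2}_{\mathrm{loc}}(\Omega)$ and $\cdc(f)\le\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Let $R$ be the transition operator and $A^\eps=(I-R)/\eps$. Since $C_c^\infty(\Omega)$ is a core, Lemma \ref{lem:upperG} or \ref{lem:upperS} and a diagonal argument give, for each $f\in L^2(\mu)$, functions $f_\eps\to f$ in norm with $\limsup\cdc^\eps(f_\eps)\le\cdc(f)$. This property and Lemma \ref{lem:lower} are the definition of Mosco convergence $\cdc^\eps\to\cdc$. By \cite[Theorem 2.4.1 and Corollary 2.6.1]{Mosco}, it implies that for all $\beta,t>0$,
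\begin{equation}\label{eq:strong}
(\beta+A^\eps)^{-1}\to(\beta+A)^{-1},\qquad e^{-tA^\eps}\to e^{-tA}\qquad\text{strongly}.
\end{equation}
If $n\eps\to t>0$, then $\sup_{r\in[0,1]}\vert r^n-e^{-t(1-r)/\eps}\vert\to0$. As the spectrum of $R$ lies in $[0,1]$, it follows that $R^n\to e^{-tA}$ strongly. By the Markov property, the finite dimensional distributions converge when $p_0/\mu$ is bounded. Approximation in total variation extends this to all $p_0\ll\mu$.

Lemma \ref{lem:tight} in the Appendix gives tightness in $D([0,\infty),\widehat\Omega)$, where $\widehat\Omega$ is the one-point compactification of $\Omega$. So the laws converge in that space. All of them, including the limit, are carried by the subspace $D([0,\infty),\Omega)$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sinkhorn}]
We have no pointwise bound on $\nabla^2u_\eps$ that is uniform in $\eps$. Instead we bound the second differences of $u_\eps$ at scales above $\eps$, and let the Brascamp--Lieb inequality absorb the smaller scales. Step 1 is a midpoint version of an argument of Gozlan and Sylvestre \cite{GS}. Tilting by the convex potential itself, as in Step 2, is a device also used in the stability theory of entropic transport \cite{Del,CDV}. In Steps 1 and 2, constants depend only on $d,L,M,\alpha$.

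\medskip\noindent\textbf{Step 1.} Put $S(h)=\sup_x\delta_hu_\eps(x)$. We show that
\begin{equation}\label{eq:second}
S(h)\le(L+M+\alpha^{-1})(\abs h+\eps),\qquad\abs h\le1 .
\end{equation}
Let $\psi=u_\eps+\eps V$ and $\phi=v_\eps+\eps F$. Fix $h'$ with $\abs{h'}\le1$ and $S(h')<\infty$. In the integrals \eqref{eq:system} for $v_\eps(y\pm k)$, replace $x$ by $x\pm h'$ and apply Cauchy--Schwarz:
\[
e^{(v_\eps(y+k)+v_\eps(y-k))/(2\eps)}\ge\int e^{(x\cdot y-\psi(x))/\eps}\,e^{(2h'\cdot k-\delta_{h'}\psi(x))/(2\eps)}\,dx .
\]
Thus $\delta_kv_\eps\ge2h'\cdot k-S(h')-\eps L$, and
\begin{equation}\label{eq:phi}
\delta_k\phi\ge2h'\cdot k-S(h')+\eps\alpha\abs k^2-\eps(L+M).
\end{equation}
Next fix $x$ and set $w_h(y)=e^{((x+h)\cdot y-\phi(y))/\eps}$, so that $\int w_h\,dy=e^{u_\eps(x+h)/\eps}$. We have
\[
\sqrt{w_h(y+k)\,w_{-h}(y-k)}=w_0(y)\,e^{(2h\cdot k-\delta_k\phi(y))/(2\eps)} .
\]
The Pr\'ekopa--Leindler inequality therefore gives $\delta_hu_\eps(x)\le\sup_{y,k}\{2h\cdot k-\delta_k\phi(y)\}$. Insert \eqref{eq:phi} and maximize over $k$:
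\[
S(h)\le S(h')+\eps(L+M)+\frac{\abs{h-h'}^2}{\alpha\eps}.
\]
Start from $S(0)=0$ and go from $0$ to $h$ in $\lceil\abs h/\eps\rceil$ equal steps. This proves \eqref{eq:second}.

\medskip\noindent\textbf{Step 2.} Let $T_s$ be the Gibbs operator of $\mu$ with the Euclidean kernel $N(x,sI)$. We show that for each $r\in(0,1]$ there is $s=s(r)>0$, independent of $\eps$, such that
\begin{equation}\label{eq:compare}
\iprod{\RS_\eps f,(I-T_s)\RS_\eps f}\le Cr\,\cdc^\eps(f),\qquad f\in L^2(\mu),\quad \eps\le r .
\end{equation}
Let $\theta$ be a smooth even probability density supported in the unit ball. Put $\theta_r=r^{-d}\theta(\cdot/r)$ and $\bar u=u_\eps*\theta_r$. Since $\nabla^2\theta_r$ is even and has integral zero,
\[
\bar u-u_\eps=\frac12\int\delta_hu_\eps\,\theta_r(h)\,dh,\qquad\nabla^2\bar u=\frac12\int\delta_hu_\eps\,\nabla^2\theta_r(h)\,dh .
\]
By convexity and \eqref{eq:second}, $0\le\delta_hu_\eps\le Cr$ for $\abs h\le r$. So $w=(u_\eps-\bar u)/r$ satisfies, for some $C_1>0$,
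\[
-C_1\le w\le0,\qquad\nabla^2w\succcurlyeq r^{-1}\nabla^2u_\eps-C_1r^{-2}I .
\]
Take $s=r^2/(C_1+L)$. For the Euclidean kernel, the posterior $\mu_z$ given the observation $z$ has potential $V_z(x)=V(x)+\abs{x-z}^2/(2s)$. By the choice of $s$, $\nabla^2(V_z+w)\succcurlyeq r^{-1}\nabla^2u_\eps$.

The Brascamp--Lieb inequality \cite[Theorem 4.1]{BL} states that $\Var(\varphi)\le\E[\nabla\varphi^T(\nabla^2U)^{-1}\nabla\varphi]$ under any density proportional to $e^{-U}$ with $\nabla^2U\succ0$. Apply it to $U=V_z+w$ and then remove the bounded function $w$, at the cost of a factor $e^{C_1}$. For bounded smooth $\varphi$ we get
\[
\Var_{\mu_z}(\varphi)\le e^{C_1}r\int\nabla\varphi^T(\nabla^2u_\eps)^{-1}\nabla\varphi\,d\mu_z .
\]
Averaging over $z$ and using \eqref{eq:var} gives $\iprod{\varphi,(I-T_s)\varphi}\le e^{C_1}r\,\cdc_{\nabla^2u_\eps}(\varphi)$. Take $\varphi=\RS_\eps f$ with $f$ bounded and apply \eqref{eq:smoothing}. This proves \eqref{eq:compare} for bounded $f$, and by continuity for all $f$.

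\medskip\noindent\textbf{Step 3.} (Proof of (a).) Let $A_I$ be the operator of the Euclidean energy $\cdc_I(f)=\int\abs{\nabla f}^2d\mu$. By Proposition \ref{prop:cr},
\begin{equation}\label{eq:T}
0\le T_s\le(I+sA_I)^{-1}.
\end{equation}
So $\gap(T_s)\ge s/(s+c_P)$. Now \eqref{eq:close}, and \eqref{eq:compare} with $r=1$, give
\[
\Var_\mu(f)\le2\norm{f-\RS_\eps f}^2+2\Var_\mu(\RS_\eps f)\le\Big(2+2C\,\frac{s(1)+c_P}{s(1)}\Big)\cdc^\eps(f).
\]
This is the claimed gap bound, and \eqref{eq:gapchi} gives the contraction.

\medskip\noindent\textbf{Step 4.} (Proof of (b).) As in Theorem \ref{thm:chi}, Lemma \ref{lem:upperS} gives $\limsup\eps^{-1}\gap(\RS_\eps)\le\lambda$. Along any sequence $\eps\downarrow0$, choose $f_\eps$ of mean zero and norm one with $\cdc^\eps(f_\eps)\le\eps^{-1}\gap(\RS_\eps)+\eps$. These energies are bounded.

By the log-Sobolev inequality, the squares of the functions in $\{f:\ \norm f^2+\cdc_I(f)\le1\}$ are uniformly integrable. Together with Rellich's theorem on balls, this makes the set relatively compact in $L^2(\mu)$. So $A_I$ has compact resolvent, and $T_s$ is compact by \eqref{eq:T}. By \eqref{eq:close}, \eqref{eq:compare} and $(I-T_s)^2\le I-T_s$,
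\[
\norm{f_\eps-T_{s(r)}\RS_\eps f_\eps}\le C'\sqrt r,\qquad\eps\le r,
\]
with $C'$ independent of $r$ and $\eps$. Thus, for each $r$, all but finitely many $f_\eps$ lie within $C'\sqrt r$ of a fixed compact set. The sequence is therefore totally bounded. Any of its limit points $f$ has mean zero and norm one. Along the corresponding subsequence, Lemma \ref{lem:lower} gives
\[
\lambda\le\cdc(f)\le\liminf\eps^{-1}\gap(\RS_\eps).
\]
The original sequence was arbitrary, so the proof is complete.
\end{proof}

\section{Appendix}

\subsection{Tightness of the rescaled chains}

The argument below combines resolvent approximation with a discrete form of the forward-backward martingale decomposition of Lyons and Zheng \cite{LZ}.

\begin{lemma}\label{lem:tight}
In the setting of Theorem \ref{thm:limit}, the rescaled chains are tight in $D([0,\infty),\widehat\Omega)$ along any sequence $\eps\downarrow0$.
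\end{lemma}

\begin{proof}
The path law started from $p_0$ has density $(p_0/\mu)(X_0)$ with respect to the stationary path law. These densities are uniformly integrable, so we may take $p_0=\mu$. We drop $\eps$ from the notation for the chain.

\medskip\noindent\textbf{Step 1.} For $h\in L^2(\mu)$ define
\[
M_n=\sum_{j=1}^n\big(h(X_j)-Rh(X_{j-1})\big),\qquad M_n'=\sum_{j=1}^n\big(h(X_{j-1})-Rh(X_j)\big).
\]
The summands of $M$ are martingale differences. By reversibility, those of $M'$ are martingale differences in reversed time. Each has variance $\iprod{h,(I-R^2)h}\le2\eps\,\cdc^\eps(h)$. Telescoping gives
\[
2h(X_n)-2h(X_0)=M_n-M_n'+(I-R)h(X_n)-(I-R)h(X_0).
\]
Use Doob's inequality for $M$ and for the reversed partial sums of $M'$. For the last two terms, bound the maximum of the squares by their sum and use \eqref{eq:close}. For $T\ge1\ge\eps$ this yields
\begin{equation}\label{eq:max}
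\E\max_{n\le T/\eps}h(X_n)^2\le C\big(\norm h^2+T\,\cdc^\eps(h)\big).
\end{equation}

\medskip\noindent\textbf{Step 2.} Fix $f\in C_c^\infty(\Omega)$ and $\beta\ge1$. Let $f_\beta=\beta(\beta+A^\eps)^{-1}f$ and $h=f-f_\beta$. The function $f_\beta$ is an average of the functions $R^nf$, so $\abs{A^\eps f_\beta}=\beta\abs h\le2\beta\norm f_\infty$. Also $(\beta+A^\eps)h=A^\eps f$, whence
\[
\beta\norm h^2+\cdc^\eps(h)=\iprod{h,A^\eps f}=\cdc^\eps(f)-\beta\iprod{h,f}.
\]
By Lemma \ref{lem:upperG} or \ref{lem:upperS}, and by \eqref{eq:strong}, the upper limit of the right side as $\eps\downarrow0$ is at most
\[
\eta_f(\beta):=\cdc(f)-\iprod{f,\beta A(\beta+A)^{-1}f}.
\]
By the spectral theorem, $\eta_f(\beta)\to0$ as $\beta\to\infty$.

\medskip\noindent\textbf{Step 3.} Let $N_1\le N_2\le T/\eps$ be stopping times with $\eps(N_2-N_1)\le\delta$. Let $W$ be a function of $X_{N_1}$ with $\abs W\le1$. The process $f_\beta(X_n)+\eps\sum_{j<n}A^\eps f_\beta(X_j)$ is a martingale. Optional stopping and \eqref{eq:max} give
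\[
\limsup_{\eps\downarrow0}\sup_{N_1,N_2,W}\abs{\E\big[W(f(X_{N_2})-f(X_{N_1}))\big]}\le2\beta\delta\norm f_\infty+C\sqrt{T\eta_f(\beta)} .
\]
Letting $\delta\downarrow0$ and then $\beta\to\infty$ shows that the left side tends to zero with $\delta$. Apply this to $f^2$ and to $f$ in the identity
\[
(f(X_{N_2})-f(X_{N_1}))^2=f^2(X_{N_2})-f^2(X_{N_1})-2f(X_{N_1})\big(f(X_{N_2})-f(X_{N_1})\big).
\]
It follows that the bounded processes $f(X_{\lfloor t/\eps\rfloor})$ satisfy Aldous's criterion \cite{Aldous}, and so are tight. The space $\widehat\Omega$ is compact, and $C_c^\infty(\Omega)+\rr$ is dense in $C(\widehat\Omega)$. By \cite[Theorem 3.9.1]{EK}, tightness of these real processes implies the lemma.
\end{proof}

\end{document}
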